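# A monotonicity proof of the Dao–Watanabe vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dao and Watanabe proved that, over a weakly $F$-regular ring, generalized Hilbert–Kunz multiplicities detect the vanishing of local cohomology of all Frobenius pullbacks of a module. Their proof rests on the Hochster–Huneke length criterion for tight closure. We replace that criterion by an elementary observation: after multiplication by one fixed nonzero element, the normalized lengths are nondecreasing. The resulting proof takes about a page and removes the depth hypothesis.

## 1. Introduction

Let $(R,\mathfrak m,k)$ be an $F$-finite Noetherian local ring of characteristic $p>0$ and dimension $d$. Write $F^nM$ for the base change of an $R$-module $M$ along the $n$th iterate of Frobenius, and set
$$e^i_{gHK}(M)=\lim_{n\to\infty}\frac{\ell\big(H^i_{\mathfrak m}(F^nM)\big)}{p^{nd}}.$$
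The ring is *weakly $F$-regular* if all its ideals are tightly closed. The arXiv version of [DW] calls this "$F$-regular".

**Theorem (Dao–Watanabe [DW, Theorem 5.6]).** *Let $R$ be weakly $F$-regular, with $k$ perfect and $d\ge2$, and let $0\le a\le b\le d-1$. Let $M$ be finitely generated, locally free on the punctured spectrum, and of depth at least $a$. The following are equivalent:*

1. *$e^i_{gHK}(M)=0$ for $a\le i\le b$;*
2. *$H^i_{\mathfrak m}(F^nM)=0$ for $a\le i\le b$ and all $n\ge0$.*

We take this as the main theorem of [DW]. The only other result labelled a theorem there is a volume formula for toric rings, which we prove in the appendix.

### Previous proofs

The limits above exist by Dao and Smirnov [DS]. Dao and Watanabe induct on $b-a$ and use the depth hypothesis to write $M$ as a syzygy, which reduces the problem to $i=0$. They then complete $R$ and apply the length criterion of Hochster and Huneke [HH90, Theorem 8.17]; see also [EY, Theorem 2.4]. The difficulty lies in that criterion. Its original proof uses a completely stable weak test element and a complete regular subring.

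The simplest treatment of such positivity results known to me is that of Polstra and Tucker [PT, §5]. It passes to a complete ring and uses either the Cohen–Gabber theorem with a discriminant, or Chevalley's lemma.

For *strongly* $F$-regular rings one can instead use positivity of the $F$-signature [AL], as noted in [DW, Remark 5.3]. Short proofs of this positivity appear in [PT] and [P]. That route assumes more than the theorem does.

### What is new

We prove the following stronger statement.

**Theorem 1.** *Let $R$ be weakly $F$-regular, and let $M$ be finitely generated and locally free on the punctured spectrum. Fix $0\le i<d$. If*
$$\liminf_{n\to\infty}\frac{\ell\big(H^i_{\mathfrak m}(F^nM)\big)}{p^{nd}}=0,$$
*then $H^i_{\mathfrak m}(F^nM)=0$ for all $n\ge0$.*

Applying Theorem 1 to each $i\in[a,b]$ gives (1)⇒(2), and (2)⇒(1) is trivial. So the Dao–Watanabe theorem holds one degree at a time, with no condition on the depth of $M$ and without assuming $k$ perfect.

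The simplification is Lemma 2, a monotonicity statement that I have not found in the literature. It concerns a single application of Frobenius and is proved by factoring one multiplication map. Beyond the three standard facts in §2, the argument needs no completion, test elements, Noether normalization, Chevalley lemma, error estimates or existence of limits. It does not use the length criterion, and in fact it reproves the hard direction of that criterion for $F$-finite domains (Remark 3).

Two ingredients are borrowed. Comparing $R^{1/p}$ with a free submodule is a standard device, used in [M], [HH89] and [PT]. The cokernel used for dimension shifting is the classical pushforward, which [DW] also uses. We observe that this step needs no depth hypothesis.

## 2. Standard facts

The functor $F^n$ is right exact, commutes with localization, and satisfies $F^nR=R$ and $F^eF^n=F^{n+e}$. For $x\in N$ and $q=p^e$, write $x^q=x\otimes1\in F^eN$. Then $(rx)^q=r^qx^q$. Lengths are taken over $R$ and may be infinite.

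We quote three facts.

**(A)** If $R$ is a domain, then $R^{1/p}$ has rank $[k^{1/p}:k]\,p^d$ over $R$ [K, Proposition 2.3].

**(B)** If $R$ is weakly $F$-regular, it is a Cohen–Macaulay domain [HH94, Theorem 4.2]. That theorem applies because $F$-finite rings are quotients of regular rings [G, Remark 13.6].

**(C)** If $R$ is weakly $F$-regular, then $0$ is tightly closed in every finitely generated module $N$ [HH90, Proposition 8.7]. Thus, if $x\in N$, $0\ne c\in R$ and $cx^q=0$ for all $q$, then $x=0$.

Facts (B) and (C) are also used in [DW], and (A) is also used in [PT].

## 3. The proof

**Lemma 2 (monotonicity).** *Let $R$ be a domain. There is a nonzero $c\in R$ such that, for every $R$-module $N$ and every $i$,*
$$\ell\big(c\,H^i_{\mathfrak m}(FN)\big)\ \ge\ p^d\,\ell\big(c\,H^i_{\mathfrak m}(N)\big).$$

*Proof.* Put $S=R^{1/p}$ and $\kappa=[k^{1/p}:k]$. By (A), there is a free $R$-submodule $G\subseteq S$ of rank $\kappa p^d$ with $S/G$ torsion. Since $S$ is finitely generated, we may choose $0\neq g\in R$ with $gS\subseteq G$. Put $c=g^p$. Multiplication by $c$ on $G$ factors as
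$$G\ \hookrightarrow\ S\ \xrightarrow{\ g\ }\ S\ \xrightarrow{\ g^{p-1}\ }\ G .$$
Apply the $R$-linear functor $T=H^i_{\mathfrak m}(N\otimes_R-)$. The factorization shows that $c\,T(G)$ is contained in a homomorphic image of $g\,T(S)$. Hence
$$\ell\big(g\,T(S)\big)\ \ge\ \ell\big(c\,T(G)\big)=\kappa p^d\,\ell\big(c\,H^i_{\mathfrak m}(N)\big).$$

The ring isomorphism $S\to R$, $s\mapsto s^p$, turns $N\otimes_RS$ into $FN$, the ideal $\mathfrak mS$ into the $\mathfrak m$-primary ideal $\mathfrak m^{[p]}$, and $g$ into $c$. It therefore turns the $S$-module $g\,T(S)$ into $c\,H^i_{\mathfrak m}(FN)$. The $R$-length of an $S$-module is $\kappa$ times its $S$-length, so the left side above equals $\kappa\,\ell\big(c\,H^i_{\mathfrak m}(FN)\big)$. Divide by $\kappa$. ∎

*Proof of Theorem 1.* By (B), $R$ is a domain. Take $c$ as in Lemma 2. The sequence
$$\ell\big(c\,H^i_{\mathfrak m}(F^nM)\big)\big/p^{nd}$$
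is nonnegative and nondecreasing, and by hypothesis its lower limit is $0$. So it is identically zero:
$$c\,H^i_{\mathfrak m}(F^nM)=0\quad\text{for all }n\ge0. \tag{$*$}$$
We show by induction on $i<d$ that, for every finitely generated $M$ that is locally free on the punctured spectrum, $(*)$ forces $H^i_{\mathfrak m}(F^nM)=0$ for all $n$.

*Case $i=0$.* Let $x\in H^0_{\mathfrak m}(F^nM)$. For every $q=p^e$ we have $x^q\in H^0_{\mathfrak m}(F^{n+e}M)$, so $cx^q=0$ by $(*)$. Hence $x=0$ by (C).

*Case $0<i<d$.* Let $f_1,\dots,f_r$ generate $\operatorname{Hom}_R(M,R)$, and let $N$ be the cokernel of $f=(f_1,\dots,f_r)\colon M\to R^r$. At a prime $\mathfrak p\ne\mathfrak m$, the module $M_{\mathfrak p}$ is free and the $f_j$ generate its dual, so $f_{\mathfrak p}$ has a left inverse. Hence $N_{\mathfrak p}$ is free and $(F^nf)_{\mathfrak p}$ is injective. In the exact sequence
$$0\to K_n\to F^nM\xrightarrow{\,F^nf\,}R^r\to F^nN\to0,$$
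the kernel $K_n$ therefore has finite length. By (B), $H^{i-1}_{\mathfrak m}(R)=H^i_{\mathfrak m}(R)=0$. Thus, for all $n$,
$$H^i_{\mathfrak m}(F^nM)\ \cong\ H^i_{\mathfrak m}(F^nM/K_n)\ \cong\ H^{i-1}_{\mathfrak m}(F^nN).$$
So $N$ satisfies $(*)$ in degree $i-1$, and these modules vanish by induction. ∎

This completes the proof of the Dao–Watanabe theorem.

**Remark 3 (the length criterion).** Let $R$ be a domain and $x\in N$. Run the proof of Lemma 2 with the $R$-linear functor
$$T(X)=\{x\otimes\xi:\xi\in X\}\subseteq N\otimes_RX.$$
It gives $\ell(Rcx^p)\ge p^d\,\ell(Rcx)$. If $x$ is not in the tight closure of $0$, then $cx^{p^e}\ne0$ for some $e$. Iterating the inequality gives
$$\ell\big(Rx^{p^n}\big)\ge p^{(n-e)d}\qquad(n\ge e).$$
This is the hard direction of [HH90, Theorem 8.17] for $F$-finite local domains.

## Appendix. The toric formula

This appendix is independent of the rest of the paper. It proves [DW, Theorem 4.4] by the same lattice-point count as [DW]. The only addition is formula (2), which shows directly that the region is polyhedral and bounded.

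Let $\sigma\subset\mathbb R^d$ be a full-dimensional, strongly convex rational polyhedral cone. Let $R=k[\sigma\cap\mathbb Z^d]$, with monomial maximal ideal $\mathfrak m$, and let $I=(X^{m_1},\dots,X^{m_s})$. Put
$$W=\bigcup_j(m_j+\sigma),\qquad L=\{u\in\sigma:\operatorname{vol}((u+\sigma)\setminus W)<\infty\}.$$
The condition $u\in\sigma$ is implicit in [DW]. It is needed when $d=1$. It is automatic when $d\ge2$, because the facets of $\sigma$ are then unbounded.

**Theorem 4 (Dao–Watanabe).** *We have $e^0_{gHK}(R/I)=\operatorname{vol}(L\setminus W)$, and this number is rational.*

*Proof.* Define $\sigma$ by finitely many inequalities $\lambda\ge0$, with each $\lambda$ an integral linear form. Let $V$ be the set of primitive generators of the rays of $\sigma$. Put $t=\max_{\lambda,j}\lambda(m_j)$ and $Z=\sum_{v\in V}[0,t]v$. For $u\in\sigma$, $v\in V$ and $a\ge t$,
$$u+av\in W\iff u+tv\in W. \tag{1}$$
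Indeed, the inequality $\lambda(u+av)\ge\lambda(m_j)$ holds automatically if $\lambda(v)\ge1$, and does not involve $a$ if $\lambda(v)=0$.

We claim that
$$L=\sigma\cap\bigcap_{v\in V}(W-tv). \tag{2}$$
Let $u\in\sigma$. If $u+tv\in W$ for all $v$, then $(u+\sigma)\setminus W\subseteq u+Z$, so $u\in L$. Suppose instead that $u+tv\notin W$ for some $v$. Since $W$ is closed, there is a nonempty open set $U\subseteq u+\sigma$ with $U+tv$ disjoint from $W$. By (1), the set $U+[t,\infty)v$ also misses $W$. It has infinite volume, so $u\notin L$.

If $u\in L\setminus Z$, write $u=u'+av$ with $u'\in\sigma$, $v\in V$ and $a\ge t$. Then $u+tv\in W$ by (2), so $u\in W$ by (1) applied to $u'$. Thus $L\setminus W\subseteq Z$. By (2), $L\setminus W$ is therefore a bounded Boolean combination of finitely many rational half-spaces. Hence it is Jordan measurable and has rational volume.

Finally, let $q=p^n$ and $w\in\sigma\cap\mathbb Z^d$. We have $X^w\in I^{[q]}$ exactly when $w/q\in W$. The monomials $X^v$, $v\in V$, generate an $\mathfrak m$-primary ideal. So (1) and (2) show that $X^w\in I^{[q]}:\mathfrak m^\infty$ exactly when $w/q\in L$. Both ideals are monomial, and therefore
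$$\ell\big(H^0_{\mathfrak m}(R/I^{[q]})\big)=\#\big((L\setminus W)\cap q^{-1}\mathbb Z^d\big).$$
Divide by $q^d$ and let $q\to\infty$. ∎

## References

[AL] I. M. Aberbach and G. J. Leuschke, *The F-signature and strong F-regularity*, Math. Res. Lett. 10 (2003), 51–56.

[DS] H. Dao and I. Smirnov, *On generalized Hilbert–Kunz function and multiplicity*, Israel J. Math. 237 (2020); arXiv:1305.1833.

[DW] H. Dao and K.-i. Watanabe, *Some computations of the generalized Hilbert–Kunz function and multiplicity*, Proc. Amer. Math. Soc. 144 (2016), 3199–3206. Numbering follows arXiv:1503.00894.

[EY] N. Epstein and Y. Yao, *Some extensions of Hilbert–Kunz multiplicity*, Collect. Math. 68 (2017). Numbering follows arXiv:1103.4730.

[G] O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter, 2004, 711–734.

[HH89] M. Hochster and C. Huneke, *Tight closure and strong F-regularity*, Mém. Soc. Math. France 38 (1989), 119–133.

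[HH90] M. Hochster and C. Huneke, *Tight closure, invariant theory, and the Briançon–Skoda theorem*, J. Amer. Math. Soc. 3 (1990), 31–116.

[HH94] M. Hochster and C. Huneke, *F-regularity, test elements, and smooth base change*, Trans. Amer. Math. Soc. 346 (1994), 1–62.

[K] E. Kunz, *On Noetherian rings of characteristic p*, Amer. J. Math. 98 (1976), 999–1013.

[M] P. Monsky, *The Hilbert–Kunz function*, Math. Ann. 263 (1983), 43–49.

[P] T. Polstra, *A theorem about maximal Cohen–Macaulay modules*, Int. Math. Res. Not. (2022); arXiv:2002.04661.

[PT] T. Polstra and K. Tucker, *F-signature and Hilbert–Kunz multiplicity: a combined approach and comparison*, Algebra Number Theory 12 (2018), 61–97.
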